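\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kb}{\overline K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}

\title{More than $X^{1/8}$ number fields with alternating Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every number field $K$ and every $n\ge5$, we prove that there are $\gg X^{\frac18+\frac1{2n}}$ degree $n$ extensions of $K$ with Galois group $A_n$ and discriminant of norm at most $X$. The same bound holds for $S_n$-extensions with any fixed quadratic resolvent. This improves, in every degree, the exponents of Landesman, Lemke Oliver and Thorne and of Pierce, Turnage-Butterbaugh and Wood, which are all below $1/8$.
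\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field and let $n\ge5$. Let $N_{n,K}(A_n;X)$ count the isomorphism classes of degree $n$ extensions $L/K$ whose Galois closure has group $A_n$ and whose relative discriminant $\mathfrak d_{L/K}$ has norm at most $X$. For a quadratic extension $M/K$, let $N_{n,K}(S_n,M;X)$ count in the same way the $S_n$-extensions whose Galois closure contains $M$. Malle's conjecture \cite{Malle} predicts $N_{n,K}(A_n;X)=X^{1/2+o(1)}$.

\subsection*{Previous results}
Pierce, Turnage-Butterbaugh and Wood \cite[Theorem 2.6]{PTBW} proved $N_{n,\Q}(A_n;X)\gg X^{(1-2/n!)/(4n-4)-\varepsilon}$. For $n\ge 6$, $n\ne7$ and every $K$, Landesman, Lemke Oliver and Thorne \cite[Theorems 1.1 and 1.3]{LLOT} bounded both counting functions from below with the exponents
\[
\frac{(n-4)(n^2-4)}{8(n^3-n^2)}\quad(n\text{ even}),\qquad
\frac{(n-7)(n+2)}{8n^2}\quad(n\text{ odd}).
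\]
For $A_n$ over $\Q$ they improve these in \cite[Proposition 3.9]{LLOT} to $\frac{n^2-2n+8}{8(n^2-n)}$ for even $n\ge430$ and to $\frac{n^2-4n+7}{8(n^2-n)}$ for odd $n\ge433$. To our knowledge these are the best bounds in the literature. All of these exponents are less than $1/8$.

\subsection*{The new result}
\begin{theorem}\label{thm:main}
For $n\ge5$ put
\[
\alpha_n=\begin{cases}
\dfrac{n^2+2n-6}{8n(n-2)}=\dfrac18+\dfrac{2n-3}{4n(n-2)}&\text{if $n$ is even},\\[3mm]
\dfrac{n^2+4n-11}{8(n-2)(n+1)}=\dfrac18+\dfrac{5n-9}{8(n-2)(n+1)}&\text{if $n$ is odd}.
\end{cases}
\]
For every number field $K$ and every quadratic extension $M/K$, as $X\to\infty$,
\[
N_{n,K}(A_n;X)\gg_{n,K}X^{\alpha_n}
\qquad\text{and}\qquad
N_{n,K}(S_n,M;X)\gg_{n,K,M}X^{\alpha_n}.
\]
In all cases $\alpha_n>\frac18+\frac1{2n}$.
\end{theorem}

The theorem is unconditional. The table compares the exponents for $A_n$ over $\Q$, truncated to four decimals.
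\[
\begin{array}{c|cccccccc}
n&5&6&7&8&9&10&20&100\\ \hline
\text{previous}&.0614&.0498&.0416&.0669&.0339&.0800&.1042&.1211\\
\alpha_n&.2361&.2187&.2062&.1927&.1892&.1781&.1506&.1300
\end{array}
\]
We do not improve the limit as $n\to\infty$: the earlier exponents tend to $1/8$ from below, and ours tend to $1/8$ from above.

\subsection*{Method}
As in \cite{EV,LLOT}, we count polynomials whose roots have size $O(Y)$ and bound how many of them define the same field. There are three new ingredients.

\begin{enumerate}
\item Section \ref{sec:families} gives two families of polynomials whose discriminant is prescribed modulo squares. They are variants of Hilbert's construction \cite{Hilbert}, and the odd family solves an equation of the type $P'Q-PQ'=R^2$ used by Mestre \cite{Mestre}. The odd family is larger than the one in \cite{LLOT}. In both families a square factor of the polynomial discriminant can be removed when bounding the field discriminant.
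\item The members of a family that define a given field give rational points on a twist of a fixed projective variety. In Section \ref{sec:degree} we use the Galois action to show that every positive-dimensional subvariety over $K$ through such a point has large degree.
\item Section \ref{sec:det} turns these degree bounds into a count of points, by a form of the determinant method \cite{BP,HB} which keeps the same congruence conditions while the dimension drops. The idea of comparing moduli that differ by one prime comes from Salberger's work \cite{Sal}. The principle that rational points are sparse when all subvarieties have large degree appears in \cite{ELV,BM}.
\end{enumerate}

Over $\Q$ the outcome is that each field occurs $O(Y^{3/4})$ times, for every $n$. The multiplicity bound used in \cite{LLOT} is at best $Y^{n/2}$. For the family of all polynomials, multiplicities can be controlled by sieving for nearly squarefree discriminants \cite{BSW,AGL}; that is not possible here.

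\subsection*{Notation}
Put $d=[K:\Q]$, $m=\lceil n/2\rceil$ and $D=m-1$. For an algebraic number $y$, let $\|y\|$ be the largest absolute value of a conjugate of $y$. For a polynomial $f$ in $T$, let $f_i$ be the coefficient of $T^i$ and let $f'=\partial f/\partial T$. The degree of a closed subset of projective space is the sum of the degrees of its geometric irreducible components. We fix $\mu\in K^\times$, taking $\mu=1$ for the first bound in Theorem \ref{thm:main} and $M=K(\sqrt\mu)$ for the second.

\section{Two families of polynomials}\label{sec:families}

We construct a monic polynomial $F\in K[u_1,\dots,u_m][T]$ of degree $n$. It is weighted homogeneous of weight $n$, where $T$ has weight $1$ and $u_i$ has a positive weight $w_i$, with $w_1=1$.

\subsection{Even degree}
Let $n=2m$ and $\lambda\in K\setminus\{0,1,\dots,n\}$. This construction makes sense for every $m\ge1$. Put $h=T^m+u_1T^{m-1}+\dots+u_m$ and $w_i=i$, and define $F$ by
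\begin{equation}\label{eq:even}
TF'-\lambda F=(n-\lambda)h^2.
\end{equation}
The operator on the left multiplies $T^i$ by $i-\lambda$, so there is a unique solution of degree at most $n$, and it is monic of degree $n$. Clearly
\begin{equation}\label{eq:evenlow}
u_m^2\mid F_0,\qquad u_m\mid F_1.
\end{equation}
If a specialization of $F$ has a root of multiplicity $e\ge1$, the left side of \eqref{eq:even} vanishes there to order exactly $e-1$ when the root is nonzero, and exactly $e$ when the root is $0$. Thus \emph{nonzero roots have odd multiplicity, and the root $0$ has even multiplicity}.

Take the product of \eqref{eq:even} over the roots of $F$. This gives
\[
(-1)^mF_0\disc F=(n-\lambda)^n\Res(F,h)^2,\qquad\text{where } F_0=\frac{\lambda-n}{\lambda}u_m^2.
\]
So $\disc F$ is $(-1)^m\lambda/(\lambda-n)$ times a square.

\begin{lemma}\label{lem:galeven}
For $m\ge2$ and every $\lambda$ as above, the Galois group $G$ of $F$ over $\Kb(u_1,\dots,u_m)$ is $A_n$.
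\end{lemma}

\begin{proof}
With $u_0=1$ we have
\[
F(1)=(n-\lambda)\sum_{0\le i,j\le m}\frac{u_iu_j}{n-\lambda-i-j}.
\]
The matrix of this quadratic form is a Cauchy matrix, of rank $m+1\ge3$. Hence $F(1)$ is irreducible over $\Kb$. Since $F$ is weighted homogeneous and $T\nmid F$, it follows that $F$ is irreducible. So $G$ is transitive, and $G\subseteq A_n$ by the discriminant formula. We now use induction on $m$.

For $m=2$, specialize to $h=(T-1)(T-z)$ and put $a=-\lambda$. Then
\[
F(1)=\frac{2(a+4)}{a(a+1)(a+2)}\left(z^2-\frac{2a}{a+3}z+\frac{a(a+1)}{(a+3)(a+4)}\right).
\]
The quadratic in parentheses has discriminant $-12a/((a+3)^2(a+4))\ne0$, so it has a simple zero $z_0$. At $z=z_0$, equation \eqref{eq:even} shows that $1$ is a multiple root of $F$, hence a triple root. Over $\Kb[[z-z_0]]$, therefore, $F$ is a linear factor times a cubic that is Eisenstein in $T-1$. So $G$ contains a $3$-cycle, and $G=A_4$.

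Let $m\ge3$. Modulo $u_m$ we have $F=T^2\widetilde F$, where $\widetilde F$ is the polynomial attached to $(m-1,\lambda-2)$. By Hensel's lemma and induction, the Galois group of $F$ over $\Kb(u_1,\dots,u_{m-1})((u_m))$ preserves a pair of roots and acts on the other roots as $A_{n-2}$. It consists of even permutations, so it fixes both roots of the pair. Thus $G\supseteq A_{n-2}$. The supports of the $G$-conjugates of this subgroup overlap pairwise and cover all the roots, so these conjugates generate $A_n$.
\end{proof}

For Theorem \ref{thm:main} we fix $\lambda=nz/(z-1)$, with $z\in(-1)^m\mu K^{\times2}\setminus\{1\}$ chosen so that $\lambda\notin\{0,\dots,n\}$. Then $\disc F$ is $\mu$ times a square.

\subsection{Odd degree}
Let $n=2m-1\ge5$. Write $s=u_{m-1}$ and $c=u_m$. Give $u_1,\dots,u_{m-2},s,c$ the weights $1,\dots,m-2,1,n-2$. Put
\[
\beta=(-1)^m(n-2)\mu,\qquad q=T^2-\beta s^2,\qquad g=T^{m-2}+u_1T^{m-3}+\dots+u_{m-2}.
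\]
Define the monic polynomial $h$ of degree $m$ by
\begin{equation}\label{eq:defh}
2Th'-h=nqg.
\end{equation}
Then $h_0=n\beta s^2g_0$ and $h_1=-n\beta s^2g_1$, so $hg$ has no linear term. Hence there is a unique Laurent polynomial $\Phi$ with zero constant term and $\Phi'=nhg/T^2$. Set
\begin{equation}\label{eq:defF}
F=\frac{n-2}{2}\left(q\Phi-\frac{h^2}{T}\right)+cq.
\end{equation}
The coefficient of $T^{-1}$ in $q\Phi$ is $n\beta s^2h_0g_0=h_0^2$, so $F$ is a polynomial. The leading term of $\Phi$ is $\frac n{n-2}T^{n-2}$, so $F$ is monic of degree $n$. By \eqref{eq:defh},
\[
\left(\frac{h^2}{Tq}\right)'=\frac{nhg}{T^2}-\frac{2h^2}{q^2}.
\]
Therefore $(F/q)'=(n-2)h^2/q^2$, that is,
\begin{equation}\label{eq:odd}
qF'-2TF=(n-2)h^2.
\end{equation}
Since $s^2$ divides $h_0$ and $h_1$, we read off from \eqref{eq:defF} that
\begin{equation}\label{eq:oddlow}
F_0\equiv-\beta cs^2\pmod{s^4},\qquad F_1\equiv0\pmod{s^2},\qquad F_2\equiv c\pmod{s^2}.
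\end{equation}

\begin{lemma}\label{lem:galodd}
The Galois group of $F$ over $\Kb(u_1,\dots,u_m)$ contains $A_n$, and $\disc F$ is $\mu$ times a square in $K(u_1,\dots,u_m)$.
\end{lemma}

\begin{proof}
Specialize to $g=T^{m-2}$ and $s=1$. Then $h=T^{m-2}(T^2-\gamma^2)$ with $\gamma^2=n\beta/(n-4)$, and $F/q=\varphi+c$ for an odd rational function $\varphi$. As $h$ is coprime to $q$, the function $\varphi$ has poles at both roots of $q$, so it has degree $n$. Its finite critical points are $0$, with ramification index $n-2$, and $\pm\gamma$, each with index $3$. Since $(n-2)+3>n$, we have $\varphi(\gamma)\ne\varphi(0)=0$. So the three critical values $0,\pm\varphi(\gamma)$ are distinct.

The monodromy group of $\varphi$ is thus transitive and contains an $(n-2)$-cycle and a $3$-cycle. Consider a block of size greater than $1$ containing a fixed point of the $(n-2)$-cycle. Its size divides $n$, so is at least $3$. It therefore meets, and hence contains, the support of that cycle, so it is the whole set. The group is primitive, and it contains $A_n$ by Jordan's theorem. It embeds in the generic Galois group, which proves the first claim.

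Return to the generic $F$ and put $y=s\sqrt\beta$. The product of \eqref{eq:odd} over the roots of $F$ gives
\[
(-1)^{m-1}F(y)F(-y)\disc F=(n-2)^n\Res(F,h)^2.
\]
Evaluating \eqref{eq:odd} at $\pm y$ gives $F(y)F(-y)=-(n-2)^2(h(y)h(-y))^2/(4\beta s^2)$, and this is nonzero because $F$ is irreducible. So $\disc F$ is $(-1)^m(n-2)\beta=(n-2)^2\mu$ times a square.
\end{proof}

\subsection{Properties common to both families}
The coefficients of a monic polynomial are polynomials in the coefficients of its square. So \eqref{eq:even}, or \eqref{eq:odd}, \eqref{eq:defh} and \eqref{eq:defF} in turn, show that
\begin{equation}\label{eq:recover}
\text{the $u_i$ are polynomials in the coefficients of $F$ (and in $s$, if $n$ is odd).}
\end{equation}
Define
\begin{equation}\label{eq:WW}
(W,W')=\begin{cases}
\bigl(n(n+2)/8,\ n(n-2)\bigr)&\text{if $n$ is even},\\
\bigl((n-1)(n+5)/8,\ (n-2)(n+1)\bigr)&\text{if $n$ is odd}.
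\end{cases}
\end{equation}
Then $W=w_1+\dots+w_m$. Write $F_u$ for the specialization of $F$ at $u\in K^m$. Fix a positive integer $A$ such that $F^*(T)=A^nF(T/A)$ lies in $\OO_K[u_1,\dots,u_m][T]$.

\begin{lemma}\label{lem:disc}
Let $u\in\OO_K^m$ satisfy $\|u_i\|\le Y^{w_i}$ for all $i$, and suppose that $L=K[T]/(F_u)$ is a field. Then $N\mathfrak d_{L/K}\ll Y^{dW'}$.
\end{lemma}

\begin{proof}
Let $t=u_m$ if $n$ is even and $t=s$ if $n$ is odd. By \eqref{eq:evenlow} and \eqref{eq:oddlow}, we have $t^2\mid F_0^*$ and $t\mid F_1^*$ in $\OO_K[u_1,\dots,u_m]$. The discriminant of a monic polynomial $f$ lies in the ideal $(f_0,f_1^2)$. So $\disc(F^*)/t^2$ is a weighted homogeneous polynomial, of weight $n(n-1)-2\operatorname{wt}(t)=W'$.

Now specialize at $u$. Irreducibility forces $t\ne0$. Let $\theta\in L$ be a root of $F_u^*$, and put
\[
\zeta=\frac{F_0^*}{t\theta}=-\frac{\theta^{n-1}+F^*_{n-1}\theta^{n-2}+\dots+F_1^*}{t}.
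\]
Then $\zeta^n+\sum_{i=1}^nF_i^*(F_0^*)^{i-1}t^{-i}\zeta^{n-i}=0$, and the coefficients of this equation are integral. So $1,\theta,\dots,\theta^{n-2},\zeta$ is a $K$-basis of $L$ consisting of integers. Its discriminant $\disc(F_u^*)/t^2$ is a nonzero element of $\mathfrak d_{L/K}$, and its norm is $O(Y^{dW'})$.
\end{proof}

\section{Galois-stable subvarieties have large degree}\label{sec:degree}

For $x=(x_1,\dots,x_N)$ put $f_x=\prod_k(T-x_k)$. For even $N\ge2$ and $\lambda\in K\setminus\{0,\dots,N\}$, define
\[
V_N(\lambda)=\{x\in\PP^{N-1}(\Kb):Tf_x'-\lambda f_x\text{ is a square in }\Kb[T]\}.
\]
By \eqref{eq:recover} this set is closed, and its affine cone is finite over the parameter space $\mathbb A^{N/2}$. So it has dimension $N/2-1$. If exactly $e$ coordinates of $x\in V_N(\lambda)$ vanish, then $e$ is even. Writing $f_x=T^ef_y$, we see that the remaining coordinates $y$ form a point of $V_{N-e}(\lambda-e)$.

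If $n$ is even, put $V=V_n(\lambda)$ for our fixed $\lambda$. If $n$ is odd, put
\[
V=\{(x:s)\in\PP^n(\Kb):f_x=F_u\text{ for some }u\in\Kb^m\text{ with }u_{m-1}=s\}.
\]
In both cases $V$ is closed of dimension $D$, defined over $K$, and invariant under permutations of the $x_k$.

Let $K_2$ be the compositum of all quadratic extensions of $K$. Call a closed set $Z\subseteq\PP^{N-1}(\Kb)$ \emph{symmetric} if there are a subgroup $\Gamma\subseteq\Gal(\Kb/K_2)$ and a surjective homomorphism $\pi:\Gamma\to A_N$ such that $Z$ is stable under the action
\begin{equation}\label{eq:action}
(\gamma*x)_{\pi(\gamma)k}=\gamma(x_k)\qquad(\gamma\in\Gamma).
\end{equation}
If there is an extra coordinate $s$, we use the same definition with $s\mapsto\gamma(s)$.

Suppose $Z$ has pure dimension $j\ge1$. By a \emph{divisor} $E$ we mean a prime divisor on the normalization of $Z$. Write $\overline E$ for its image in $Z$, and $S(E)$ for the set of $k$ such that $x_k$ vanishes on $\overline E$. If a linear form $\ell$ vanishes on no component of $Z$, then it vanishes on some divisor, and the projection formula gives
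\begin{equation}\label{eq:bezout}
\deg Z\ge\sum_{E:\ \ell|_E=0}\deg\overline E.
\end{equation}
If $Z$ is symmetric, then $\Gamma$ acts semilinearly on the normalization, and $S(\gamma*E)=\pi(\gamma)S(E)$.

Put
\[
\delta(N,j)=\prod_{i=0}^{j-1}2(N-1-2i),\qquad \delta(N,0)=1.
\]
We will use the inequality
\begin{equation}\label{eq:binom}
\binom{2a+2b}{2a}\delta(2b,i)\ge(a+1)(2a+1)\,\delta(2a+2b,i)\qquad(a\ge0,\ 0\le i<b).
\end{equation}
To prove it, note that $\delta(2a+2b,i)/\delta(2b,i)$ is nondecreasing in $i$. At $i=b-1$ it equals $\binom{2a+2b}{2a}\big/\bigl((2a+1)\binom{a+b}{a}\bigr)$, and $\binom{a+b}a\ge a+1$.

\begin{lemma}\label{lem:degeven}
Let $Z\subseteq V_N(\lambda)$ be nonempty, symmetric and of pure dimension $j$, with no component in a coordinate hyperplane. Then $\deg Z\ge\delta(N,j)$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $N$ and $\lambda$ at once. The case $j=0$ is trivial. Let $j\ge1$, so that $N\ge4$. Choose a divisor on which $x_1$ vanishes. The number $e$ of coordinates vanishing on it is even. Write $e=2a+2$ and $N-e=2b$. The image of the divisor has dimension $j-1$ and lies in a copy of $V_{2b}(\lambda-e)$, so $j\le b$.

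\emph{Case $e\ge4$.} The group $A_N$ is transitive on $e$-subsets, so every $e$-subset $S$ occurs as some $S(E)$. The union of the $\overline E$ with $S(E)=S$ is stable under the preimage in $\Gamma$ of the alternating group on the complement of $S$. As a subset of $V_{2b}(\lambda-e)$, it satisfies the hypotheses of the lemma in dimension $j-1$. Apply \eqref{eq:bezout} with $\ell=x_1$, then induction and \eqref{eq:binom}:
\[
\deg Z\ge\binom{N-1}{2a+1}\delta(2b,j-1)\ge(a+1)(N-1)\,\delta(N-2,j-1)\ge\delta(N,j).
\]

\emph{Case $e=2$.} Let $E$ be any divisor with $S(E)=\{k,l\}$ of size two, and let $R$ be its discrete valuation ring. Scale the coordinates so that those outside $\{k,l\}$ are units of $R$. Then \eqref{eq:even} holds for $f_x$, with $N$ in place of $n$ and with $h\in R[T]$. Let $\varpi$ be one of $x_k,x_l$ of least valuation. The polynomial $f_x(\varpi T)/\varpi^2$ reduces to a nonzero constant times $p=(T-y_k)(T-y_l)$, where $y_k,y_l$ are the residues of $x_k/\varpi,x_l/\varpi$ and are not both zero. By \eqref{eq:even} and Gauss's lemma, the quadratic $Tp'-\lambda p$ is a constant times a square. Its discriminant vanishes:
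\[
(1-\lambda)^2(y_k+y_l)^2+4\lambda(2-\lambda)y_ky_l=0.
\]
As $\lambda\ne1$, both $y_k$ and $y_l$ are nonzero, and $y_k/y_l$ is a root of $(1-\lambda)^2(z+1)^2+4\lambda(2-\lambda)z$. This reciprocal quadratic takes the nonzero values $4$ and $-4\lambda(2-\lambda)$ at $z=1$ and $z=-1$. So its roots are two distinct elements $\rho,\rho^{-1}$ of $K_2$.

The divisors with $\#S(E)=2$ thus fall into disjoint classes indexed by \emph{ordered} pairs $(k,l)$, the class being defined by $S(E)=\{k,l\}$ and $(x_k/x_l)|_E=\rho$. Since $\Gamma$ fixes $\rho$ and $A_N$ is $2$-transitive, every class is nonempty. The union of the $\overline E$ in one class is a symmetric subset of $V_{N-2}(\lambda-2)$ to which induction applies. The coordinate $x_1$ vanishes on $2(N-1)$ classes. So $\deg Z\ge2(N-1)\delta(N-2,j-1)=\delta(N,j)$.
\end{proof}

\begin{lemma}\label{lem:degodd}
Let $n$ be odd, and let $Z\subseteq V$ be irreducible, symmetric, of dimension $j\ge1$ and not contained in $\{s=0\}$. Then $\deg Z\ge\binom n2$ if $j=1$, and $\deg Z\ge n(n-1)\delta(n-3,j-2)$ if $j\ge2$.
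\end{lemma}

\begin{proof}
Consider a point $(x:0)\in V$ at which exactly $e$ of the $x_k$ vanish. Then $2\le e<n$ by \eqref{eq:oddlow}. Write $f_x=T^ef_y$. By \eqref{eq:odd}, the polynomial $T^{e+1}(Tf_y'+(e-2)f_y)$ is a square. Therefore
\begin{equation}\label{eq:boundary}
\text{either $e=2$, or $e$ is odd and }y\in V_{n-e}(2-e).
\end{equation}
We apply \eqref{eq:bezout} with $\ell=s$, and consider only divisors on which $s$ vanishes.

\emph{Case 1: some divisor has $\#S(E)=e=2a+3\ge3$.} Put $n-e=2b$, so $j\le b$. Every $e$-subset occurs. As in the preceding proof, Lemma \ref{lem:degeven} gives $\deg Z\ge\binom ne\delta(2b,j-1)$. For $j=1$ this is at least $\binom n2$. For $j\ge2$ we have $\delta(2b,j-1)\ge6\,\delta(2b,j-2)$, and
\[
\binom ne=\frac{n(n-1)(n-2)}{2e(a+1)(2a+1)}\binom{n-3}{2a}.
\]
Since $e\le n-2$, inequality \eqref{eq:binom} gives the required bound.

\emph{Case 2: every divisor has $\#S(E)=2$.} Let $S(E)=\{k,l\}$, and scale the coordinates so that the other $x_i$ are units of the local ring $R$ of $E$. The parameters lie in $R$ by \eqref{eq:recover}. The coefficient of $T^2$ in $f_x$ is a unit. So by \eqref{eq:oddlow}, $c$ is a unit and $f_x(sT)/s^2$ reduces to $c(T^2-\beta)$. Hence $x_k/s$ and $x_l/s$ restrict on $E$ to $\sqrt\beta$ and $-\sqrt\beta$, in some order. As $\sqrt\beta\in K_2$, the divisors again fall into $n(n-1)$ nonempty classes indexed by ordered pairs. This settles $j=1$.

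Let $j\ge2$, and let $Z'$ be the union of the $\overline E$ in the class $(k,l)$. It suffices to show $\deg Z'\ge\delta(n-3,j-2)$. Fix $i\notin\{k,l\}$. The set $Z'\cap\{x_i=0\}$ is nonempty, of pure dimension $j-2$, and of degree at most $\deg Z'$. It is stable under the preimage in $\Gamma$ of the alternating group on the other $n-3$ indices.

Choose one of its components. By \eqref{eq:boundary}, the coordinates among $x_1,\dots,x_n$ that vanish on it are $x_k,x_l,x_i$ and an even number $2a$ of others. Moreover $n-3=2a+2b$ with $j-2<b$. By symmetry all $\binom{n-3}{2a}$ choices of the $2a$ indices occur (if $n=5$, then $a=0$). For each choice, the corresponding components form a symmetric subset of $V_{2b}(-2a-1)$ to which Lemma \ref{lem:degeven} applies. By \eqref{eq:binom},
\[
\deg Z'\ge\binom{n-3}{2a}\delta(2b,j-2)\ge\delta(n-3,j-2).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tau}
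There is a constant $\tau=\tau(n)<3/(4D)$ with the following property. If $Z\subseteq V$ is irreducible, symmetric, of dimension $j\ge1$ and contained in no coordinate hyperplane, then $(1+1/j)(\deg Z)^{-1/j}\le\tau$.
\end{corollary}

\begin{proof}
Since $j\le D$ and degrees are integers, it suffices to prove the strict inequality
\[
\deg Z>(4D/3)^j(1+1/j)^j.
\]
We have $D\ge2$ and $n\in\{2D+1,2D+2\}$. For $j=1$ the two lemmas give $\deg Z\ge4D+2$, which suffices. For $j\ge2$ they give
\[
\deg Z>4D^2\,\delta(2D-2,j-2)=\Bigl(\frac{4D}3\Bigr)^jP_j,
\qquad P_j=\frac94\prod_{i=2}^{j-1}\frac{3(D-i+\frac12)}{D}.
\]
This settles $j=2$. For $3\le j\le D$ we show that $P_j\ge27/8$, which exceeds $(1+1/j)^j$. The factors in the product decrease, so it is enough to check $j=3$ and $j=D$. First, $P_3=\frac{27}4(1-\frac3{2D})\ge\frac{27}8$. Second, $P_D=\frac94(3/D)^{D-2}\prod_{i=1}^{D-2}(i+\frac12)$ equals $27/8$ when $D=3$. Replacing $D$ by $D+1$ multiplies it by
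\[
\frac{3}{(1+1/D)^D}\cdot\frac{(D-\frac12)(D+1)}{D^2}>1.\qedhere
\]
\end{proof}

\section{Counting points when all subvarieties have large degree}\label{sec:det}

This section does not depend on the previous two, and $V$, $D$, $\tau$ are now arbitrary.

\begin{proposition}\label{prop:det}
Let $V\subseteq\PP^N_K$ be closed, of dimension at most $D\le N$ and degree at most $\Delta$. Let $B\ge2$, and let $\cS\subseteq V(K)$ be a set of points each having homogeneous coordinates $x_i\in\OO_K$ with $\|x_i\|\le B$. Let $\tau>0$. Suppose that every geometrically irreducible closed $K$-subvariety $Z\subseteq V$ of dimension $j\ge1$ that meets $\cS$ satisfies
\[
(1+1/j)(\deg Z)^{-1/j}\le\tau.
\]
Then $\#\cS\ll B^{dD\tau+\varepsilon}$ for every $\varepsilon>0$, with a constant depending only on $K,N,\Delta,\tau,\varepsilon$.
\end{proposition}

\begin{proof}
Fix such coordinates for each point of $\cS$, and fix a small $\eta>0$. Below, ``bounded'' and $O(\cdot)$ refer to constants depending only on $K,N,\Delta,\tau,\eta$. We may assume that $B$ is large. Put $Q=B^{d\eta}$ and $k_0=\lceil\tau/\eta\rceil+1$. Let $\cP$ be the set of primes of $K$ with norm in $(Q,2Q]$; then $\#\cP\to\infty$ as $B\to\infty$. For $I\subseteq\cP$ and $P\in\cS$, write $P_I\in\prod_{\fp\in I}\PP^N(\OO_K/\fp)$ for the reduction of $P$.

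We use two standard facts. First, if $Z$ is geometrically irreducible of dimension $j$, then the forms of degree $\deg Z$ vanishing on $Z$ have Jacobian of rank $N-j$ at every smooth point of $Z$. (Take cones over $Z$ with general vertex, as in \cite[proof of Theorem 1]{Mum}.) Second, by B\'ezout's theorem, a bounded number of unions, intersections and passages to the singular locus preserves boundedness of degree.

\smallskip
\emph{Step 1: bad primes.}
Call a positive-dimensional $K$-subvariety $Z\subseteq V$ \emph{saturated} if it is geometrically irreducible and every form of degree $\deg Z$ over $K$ that vanishes on $Z\cap\cS$ vanishes on $Z$. A saturated variety meets $\cS$. Suppose $Z$ is $K$-irreducible, of positive dimension and bounded degree, and not saturated. Then $Z\cap\cS$ lies in a closed $K$-subset of $Z$ of smaller dimension and bounded degree, namely a hypersurface section or the intersection of the geometric components.

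Now let $Z$ be saturated, of dimension $j$ and bounded degree. The forms of degree $\deg Z$ vanishing on $Z$ are the solutions of the linear equations given by the points of $Z\cap\cS$. By Cramer's rule they have a basis whose coefficients are integers of $K$ with $\|\cdot\|\le B^{O(1)}$. For each smooth point $P\in Z\cap\cS$, choose a nonzero coordinate $x_i(P)$. Choose also a minor of order $N-j$ of the Jacobian of this basis that is nonzero at $P$. By Euler's identity we may take it not to involve $\partial/\partial x_i$. Call $\fp$ \emph{bad for $(Z,P)$} if it divides the product of the coordinate and the minor. This product is a nonzero integer of norm at most $B^{O(1)}$. Hence only $O(1)$ primes of $\cP$ are bad for $(Z,P)$.

\smallskip
\emph{Step 2: auxiliary hypersurfaces.}
Let $Z$ be saturated, of dimension $j$ and bounded degree $\delta$. Let $J\subseteq\cP$ with $\#J\ge k_0$, and let $\xi\in\prod_{\fp\in J}\PP^N(\OO_K/\fp)$. Consider the smooth points $P\in Z\cap\cS$ such that $P_J=\xi$ and no prime of $J$ is bad for $(Z,P)$. We claim that they lie on a $K$-hypersurface $H(Z,J,\xi)$ of bounded degree not containing $Z$.

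Project $Z$ birationally onto a hypersurface of degree $\delta$. This shows that for $e\ge\delta$ there are
\[
r=\binom{e+j+1}{j+1}-\binom{e-\delta+j+1}{j+1}\sim\frac{\delta e^j}{j!}
\]
monomials of degree $e$ that are linearly independent on $Z$. (For $Z=\PP^N$ this is clear.) Let $\nu$ be the least possible sum of the degrees of $r$ distinct monomials in $j$ variables. Then $\nu\sim\frac j{j+1}(j!)^{1/j}r^{1+1/j}$ as $e\to\infty$, so
\[
\frac\nu{er}\longrightarrow\frac j{j+1}\delta^{1/j}\ge\frac1\tau.
\]
We can therefore fix a bounded $e$ with $(\tau+\eta)\nu\ge er+1$.

Evaluate the $r$ monomials at any $r$ of the points under consideration, and let $\Theta\in\OO_K$ be the determinant. Then $|N_{K/\Q}\Theta|\le(r!B^{er})^d$. Let $\fp\in J$, and use the coordinate $x_i$ and the minor chosen for the first point. In the chart $x_i\ne0$ all $r$ points are $\fp$-integral and congruent modulo $\fp$, and the minor is a unit. By the $\fp$-adic implicit function theorem, their affine coordinates are the values of fixed power series with $\fp$-adically integral coefficients at $j$ local parameters, and these parameters are divisible by $\fp$.

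Take the integral factor $x_i(P)^e$ out of the row of each point $P$, and expand the columns in the local parameters. Only terms involving $r$ distinct monomials survive, so $\fp^\nu\mid\Theta$. Thus $\Theta$ lies in an ideal of norm at least $Q^{k_0\nu}\ge B^{d(er+1)}$. For $B>r!$ this forces $\Theta=0$. The matrix of values at all the points therefore has rank less than $r$, which proves the claim.

\smallskip
\emph{Step 3: one more prime lowers the dimension.}
We prove the following by induction on $i=0,\dots,D$, with $k=k_0+i$.
\begin{quote}
For each $k$-subset $I\subseteq\cP$ and each $\xi\in\prod_{\fp\in I}\PP^N(\OO_K/\fp)$ there is a closed $K$-subset $V(I,\xi)\subseteq V$, of dimension at most $D-i$ and bounded degree, such that each $P\in\cS$ lies in $V(I,P_I)$ for all but $O((\#\cP)^{k-1})$ sets $I$.
\end{quote}
For $i=0$ take $V(I,\xi)=V$. Assume the statement for some $i<D$, and put $j=D-i$. By Step 1 we may shrink the sets $V(I,\xi)$, without losing points of $\cS$, so that all their $j$-dimensional components are saturated.

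Given a $(k+1)$-subset $J$ and a class $\xi$ modulo $J$, consider the $k+1$ sets $V(J\setminus\{\fp\},\xi)$ for $\fp\in J$, with $\xi$ restricted accordingly. Let $\mathcal Z$ be the set of all their $j$-dimensional components. Define $V(J,\xi)$ as the union of
\begin{enumerate}
\item[(a)] the components of dimension less than $j$ of each of the $k+1$ sets;
\item[(b)] the singular loci of the members of $\mathcal Z$, and the intersections of any two distinct members;
\item[(c)] the sets $Z\cap H(Z,J,\xi)$ for $Z\in\mathcal Z$.
\end{enumerate}
It has dimension less than $j$ and bounded degree.

Fix $P\in\cS$. Call a pair $(I,\fp)$, with $\#I=k$ and $\fp\in\cP$, \emph{exceptional} in either of two cases: $P\notin V(I,P_I)$; or $\fp$ is bad for $(Z,P)$ for some $j$-dimensional component $Z$ of $V(I,P_I)$ having $P$ as a smooth point. By induction and Step 1 there are $O((\#\cP)^k)$ exceptional pairs. So for all but $O((\#\cP)^k)$ sets $J$, none of the pairs $(J\setminus\{\fp\},\fp)$ with $\fp\in J$ is exceptional.

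Take such a $J$ and put $\xi=P_J$. Then $P$ lies in all $k+1$ sets. If $P$ is not in (a) or (b), it lies on exactly one $Z\in\mathcal Z$, it is smooth on $Z$, and $Z$ is a component of every one of the $k+1$ sets. Hence no $\fp\in J$ is bad for $(Z,P)$, and $P$ lies in (c). This completes the induction.

\smallskip
\emph{Step 4: the count.}
Take $i=D$, so that $k=k_0+D$ and each $V(I,\xi)$ has $O(1)$ points. By averaging, for large $B$ there is one $I$ such that $P\in V(I,P_I)$ for at least half of the points $P\in\cS$. The reduction modulo $\fp$ of the Zariski closure of $V$ in $\PP^N_{\OO_K}$ has dimension at most $D$ and degree at most $\Delta$, by flatness. So it has $O((N\fp)^D)$ points over $\OO_K/\fp$. Thus $P_I$ takes $O(Q^{kD})$ values, and
\[
\#\cS\ll Q^{kD}\le B^{dD(\tau+(D+2)\eta)}.
\]
Choose $\eta$ small in terms of $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

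We return to the notation of Sections \ref{sec:families} and \ref{sec:degree}. Implied constants may depend on $n$, $K$ and the fixed polynomial $F$, but never on the field $L$.

For large $Y$, let $\cU(Y)$ be the set of $u\in\OO_K^m$ such that
\begin{enumerate}
\item[(i)] $\|u_i\|\le Y^{w_i}$ for all $i$, and every conjugate of $u_1$ has absolute value at least $Y/2$;
\item[(ii)] $u_1$ and $u_2$ generate the unit ideal;
\item[(iii)] $F_u$ is separable, and its Galois group over $K$ contains $A_n$.
\end{enumerate}
There are $\asymp Y^{dW}$ tuples satisfying (i). Among them, the proportion with $u_1,u_2\in\fp$ is $O((N\fp)^{-2})$ uniformly in $\fp$; it is zero if $N\fp>Y^d$. So the usual sieve shows that the proportion satisfying (ii) tends to $1/\zeta_K(2)>0$.

Hilbert's irreducibility theorem, in the form \cite[Theorem A.2]{LLOT}, says that the specializations whose Galois group differs from the generic one have density zero in the boxes $\|u_i\|\le Y^{w_i}$. Apply it to $F^*$. With Lemmas \ref{lem:galeven} and \ref{lem:galodd} we get
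\begin{equation}\label{eq:count}
\#\cU(Y)\gg Y^{dW}.
\end{equation}
Since $\disc(F)/\mu$ is a polynomial and a square in $K(u_1,\dots,u_m)$, it is the square of a polynomial. So for $u\in\cU(Y)$ the field $L_u=K[T]/(F_u)$ has Galois group $A_n$ if $\mu=1$. If $\mu$ is not a square, it has group $S_n$ and quadratic resolvent $K(\sqrt\mu)$.

\begin{proposition}\label{prop:mult}
Each extension $L/K$ is isomorphic to $L_u$ for $O(Y^{3d/4})$ tuples $u\in\cU(Y)$.
\end{proposition}

\begin{proof}
Assume that $L$ occurs. Put $\cA=L$ if $n$ is even and $\cA=L\times K$ if $n$ is odd. For each $u\in\cU(Y)$ with $L_u\simeq L$, choose a root $\theta\in L$ of $F_u$. Put $y_u=A\theta$ or $y_u=(A\theta,As)$ respectively. Then $y_u$ lies in the maximal order $\OO_\cA$, and $\|y_u\|\ll Y$, where on a product $\|\cdot\|$ is the maximum over the factors. Let $\PP(\cA)$ be the projective space of $K$-lines in $\cA$, and let $\cS$ be the set of the points $[y_u]$.

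\smallskip
\emph{The map $u\mapsto[y_u]$ has bounded fibres.}
Suppose $y_{u'}=ty_u$ with $t\in K^\times$. Weighted homogeneity and \eqref{eq:recover} give $u_i'=t^{w_i}u_i$ for all $i$. Condition (ii), for both $u$ and $u'$, shows that $t$ is a unit. Condition (i) gives $\|t\|\le2$. This leaves $O(1)$ values of $t$.

\smallskip
\emph{The points of $\cS$ have small coordinates.}
Choose a $K$-basis $v_1,v_2,\dots$ of $\cA$ by letting $v_i$ be a shortest element of $\OO_\cA$ outside the $K$-span of $v_1,\dots,v_{i-1}$. Fix a $\mathbb Z$-basis $\omega_1,\dots,\omega_d$ of $\OO_K$. For $1\le l\le d$, the $((i-1)d+l)$-th successive minimum of the lattice $\OO_\cA$ is at least $\|v_i\|\gg\|\omega_lv_i\|$. Minkowski's second theorem therefore gives
\[
\prod_{i,l}\|\omega_lv_i\|\ll\operatorname{covol}(\OO_\cA).
\]
By Hadamard's inequality, the $\omega_lv_i$ span a sublattice of index $O(1)$. By Cramer's rule, the coefficient of $\omega_lv_i$ in any $y\in\OO_\cA$ is $O(\|y\|/\|\omega_lv_i\|)$. This is $O(\|y\|)$, because nonzero integers have $\|\cdot\|\ge1$. Multiplying by the index, we see that in the basis $(v_i)$ every point of $\cS$ has homogeneous coordinates in $\OO_K$ of size $O(Y)$.

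\smallskip
\emph{The points of $\cS$ lie on a twist of $V$.}
The $n$ embeddings of $L$ in $\Kb$ over $K$ identify $\cA\otimes_K\Kb$ with $\Kb^n$ or $\Kb^{n+1}$. The action of $\Gal(\Kb/K)$ on the second tensor factor becomes the action \eqref{eq:action}, where $\pi$ is the permutation action on the embeddings. The variety $V$ is stable under this action. It therefore descends to a closed $K$-subset $V_L\subseteq\PP(\cA)$, which has the same dimension $D$ and the same degree as $V$. By construction $\cS\subseteq V_L(K)$.

The image of $\Gal(\Kb/K_2)$ under $\pi$ is exactly $A_n$. Indeed it lies in $A_n$ because $\sqrt\mu\in K_2$, and it contains $A_n$ because $K_2/K$ is abelian and $A_n$ is perfect. So every geometrically irreducible $K$-subvariety of $V_L$ becomes, over $\Kb$, a symmetric subvariety of $V$. If it meets $\cS$, it lies in no coordinate hyperplane, because irreducibility of $F_u$ forces $\theta\ne0$ and, for odd $n$, also $s\ne0$.

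Corollary \ref{cor:tau} now supplies the hypothesis of Proposition \ref{prop:det}, with $D\tau<3/4$ and $B\ll Y$. Taking $\varepsilon=d(3/4-D\tau)$ gives $\#\cS\ll Y^{3d/4}$, uniformly in $L$.
\end{proof}

By \eqref{eq:count} and Proposition \ref{prop:mult}, the fields $L_u$ with $u\in\cU(Y)$ fall into $\gg Y^{d(W-3/4)}$ isomorphism classes. By Lemma \ref{lem:disc}, all of them satisfy $N\mathfrak d_{L_u/K}\le CY^{dW'}$ for a constant $C$. Choosing $Y=(X/C)^{1/(dW')}$, we obtain $\gg X^{(W-3/4)/W'}$ fields with discriminant of norm at most $X$. By \eqref{eq:WW} we have $(W-3/4)/W'=\alpha_n$.

Finally, the inequality $\alpha_n>\frac18+\frac1{2n}$ reduces to $2n-3>2n-4$ for even $n$, and to $n^2-5n+8>0$ for odd $n$. This proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AGL} S. Arango-Pi\~neros, F. Gundlach, R. J. Lemke Oliver, K. J. McGown, W. Sawin, A. Serrano L\'opez, A. Shankar and I. Varma, \emph{Counting number fields of fixed degree by their smallest defining polynomial}, arXiv:2602.06943 (2026).

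\bibitem{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Squarefree values of polynomial discriminants I}, Invent. Math. 228 (2022), 1037--1073.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BM} Y. Brunebarbe and M. Maculan, \emph{Counting integral points of bounded height on varieties with large fundamental group}, J. Reine Angew. Math. 807 (2024).

\bibitem{ELV} J. S. Ellenberg, B. Lawrence and A. Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}, Int. Math. Res. Not. IMRN (2023).

\bibitem{EV} J. S. Ellenberg and A. Venkatesh, \emph{The number of extensions of a number field with fixed degree and bounded discriminant}, Ann. of Math. (2) 163 (2006), 723--741.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) 155 (2002), 553--595.

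\bibitem{Hilbert} D. Hilbert, \emph{Ueber die Irreducibilit\"at ganzer rationaler Functionen mit ganzzahligen Coefficienten}, J. Reine Angew. Math. 110 (1892), 104--129.

\bibitem{LLOT} A. Landesman, R. J. Lemke Oliver and F. Thorne, \emph{Improved lower bounds for the number of fields with alternating Galois group}, Bull. Lond. Math. Soc. 53 (2021); arXiv:1910.09960.

\bibitem{Malle} G. Malle, \emph{On the distribution of Galois groups, II}, Experiment. Math. 13 (2004), 129--135.

\bibitem{Mestre} J.-F. Mestre, \emph{Extensions r\'eguli\`eres de $\Q(T)$ de groupe de Galois $\widetilde A_n$}, J. Algebra 131 (1990), 483--495.

\bibitem{Mum} D. Mumford, \emph{Varieties defined by quadratic equations}, in Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, Rome, 1970, 29--100.

\bibitem{PTBW} L. B. Pierce, C. L. Turnage-Butterbaugh and M. M. Wood, \emph{An effective Chebotarev density theorem for families of number fields, with an application to $\ell$-torsion in class groups}, Invent. Math. 219 (2020), 701--778.

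\bibitem{Sal} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. Lond. Math. Soc. (3) 126 (2023), 1092--1133.

\end{thebibliography}
\end{document}
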